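\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title[Irreversible symplectic 4-manifolds]
{Simply connected symplectic 4-manifolds that differ from their conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed simply connected symplectic $4$--manifolds on which
no symplectic form $\omega$ is deformation equivalent to $-\omega$. In
fact no diffeomorphism reverses the canonical class, although a
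homeomorphism always does. Infinitely many examples occur in the
homeomorphism type of every simply connected symplectic $4$--manifold
with $b^+\equiv3\pmod4$ and signature at most $-8$. The obstruction
comes from the edges of the Seiberg--Witten Newton polytope together
with the sign of the invariant. We also find symplectic homotopy $K3$
surfaces with nonzero canonical class whose diffeomorphisms fix each
basic class.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic structures on a $4$--manifold come in pairs. The forms
$\omega$ and $-\omega$ induce the same orientation, and for a K\"ahler
surface the passage from one to the other is complex conjugation. The
simplest instance of the uniqueness problem for symplectic structures
\cite{Salamon} asks whether the two members of a pair must be
equivalent. The fundamental group is known to be able to tell them
apart. We settle the question in the simply connected case, by showing
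that the smooth structure can do so as well.

Two symplectic forms are \emph{deformation equivalent} if a pullback of
one by a diffeomorphism is joined to the other by a path of symplectic
forms. Write $K_\omega=-c_1(X,\omega)$ for the canonical class, so that
$K_{-\omega}=-K_\omega$. Unless we say otherwise, symplectic forms
induce the given orientation and diffeomorphisms preserve it. We call a
closed oriented smooth $4$--manifold $X$ \emph{irreversible} if it
admits a symplectic form and
\[
 f^*K_\omega\neq-K_\omega
\]
for every symplectic form $\omega$ and every diffeomorphism $f$ of $X$.
On such a manifold no symplectic form is deformation equivalent to its
negative. In particular, none has an anti-symplectic involution.

Kharlamov and Kulikov \cite{KK} found complex surfaces with no
homeomorphism reversing the canonical class, and deduced that $\omega$
and $-\omega$ can be inequivalent; see also Catanese \cite{Catanese}.
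These examples depend on large fundamental groups. Inequivalent
symplectic forms on simply connected $4$--manifolds were constructed by
McMullen--Taubes, Smith and Vidussi \cite{MT,Smith,Vidussi}. Their forms
are distinguished by the divisibility of the canonical class, or by its
position among the Seiberg--Witten basic classes, and neither of these
distinguishes a class from its negative. Moreover, on a simply connected
$4$--manifold the isometry $-I$ of the second cohomology is always
induced by a homeomorphism \cite{Freedman}. To our knowledge, no simply
connected irreversible manifold has been exhibited before.

We begin with a criterion which produces them from any manifold
containing enough disjoint tori.

\begin{mainthm}[Irreversibility]
\label{thm:a}
Let $Z$ be a closed simply connected symplectic $4$--manifold with
$b^+\equiv3\pmod4$. Let $T_1,\ldots,T_r\subset Z$ be disjoint symplectic
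tori of square zero whose union has simply connected complement. Assume
that either
\[
 r=b^+,\qquad\text{or}\qquad r=b^+-1\ \text{ and }\ c_1^2(Z)>0.
\]
Then, for each $s\geq0$, there are infinitely many pairwise
nondiffeomorphic irreversible manifolds homeomorphic to $Z\#s\CPb$.
\end{mainthm}

The manifolds are obtained by knot surgery on the $T_i$, using torus
knots of widely separated genera. The hypothesis is demanding, since it
asks for as many independent tori as the intersection form and the
adjunction inequality permit. It can nevertheless be met in a large
range of homeomorphism types.

\begin{mainthm}[Geography]
\label{thm:b}
Every closed simply connected symplectic $4$--manifold with
$b^+\equiv3\pmod4$ and $\sigma\leq-8$ is homeomorphic to infinitely many
pairwise nondiffeomorphic irreversible manifolds.
\end{mainthm}

For spin manifolds the second condition says only that the signature is
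negative. The congruence on $b^+$ is essential to our proof, and we make
no claim when $b^+\equiv1\pmod4$; see Section~\ref{sec:questions}.

In the homeomorphism type of the $K3$ surface, one more surgery removes
every symmetry of the set of basic classes.

\begin{mainthm}[Rigid basic classes]
\label{thm:c}
There are infinitely many pairwise nondiffeomorphic irreversible
manifolds homeomorphic to the $K3$ surface whose basic classes span a
subgroup of rank three and are fixed individually by every
diffeomorphism.
\end{mainthm}

On these manifolds, any two symplectic forms with different canonical
classes are inequivalent.

Theorem~\ref{thm:a} is proved in Section~\ref{sec:irreversible}. By the
knot surgery formula of Fintushel and Stern \cite{FSknots}, the
surgeries add a zonotope to the convex hull of the basic classes. This
polytope was used to constrain diffeomorphisms in \cite{MT,Vidussi}. We
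use the technique of Baykur and Sunukjian \cite{BS}, developed for rim
surgery, in which a large zonotope with distinct edge lengths determines
each of its generators up to sign. A centrally symmetric polytope cannot
exclude $-I$. It does, however, force a diffeomorphism reversing
$K_\omega$ to act as $-I$ on a positive semidefinite subspace of
dimension $b^+$. Such a diffeomorphism reverses the homology
orientation, which contradicts the sign in the charge conjugation
formula. The use of homology orientations to obstruct diffeomorphisms is
due to Donaldson \cite{Donaldson}. Surgeries on three independent tori
in the $K3$ surface were introduced by Gompf and Mrowka \cite{GM}, and
were used by Chen and Kwasik \cite{CK} to restrict finite group actions.

Section~\ref{sec:geography} builds the systems of tori needed for
Theorem~\ref{thm:b}, and Section~\ref{sec:k3} proves
Theorem~\ref{thm:c}. The cases left open are discussed in
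Section~\ref{sec:questions}.

\section{Irreversible manifolds}
\label{sec:irreversible}

In this section all $4$--manifolds are closed, oriented and simply
connected, with $b^+\geq3$ odd. We identify second homology with second
cohomology, and use the same letter for an oriented surface and its
class. We first isolate the sign obstruction, and then arrange for it to
apply.

\subsection{Basic classes and homology orientations}

The maximal positive definite subspaces of $H^2(X;\R)$ form a
contractible space. A \emph{homology orientation} is a continuous choice
of orientations of these subspaces. For an isometry $A$, put
$\delta(A)=1$ if $A$ preserves the two homology orientations and
$\delta(A)=-1$ if it exchanges them.

Fix a homology orientation. The Seiberg--Witten invariant is then a
finitely supported integer-valued function $\SW_X$ on the characteristic
classes in $H^2(X;\Z)$. The elements of its support are the \emph{basic
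classes}. For every diffeomorphism $f$ of $X$ one has \cite{Morgan}
\begin{equation}
\label{eq:signs}
 \SW_X(f^*L)=\delta(f^*)\,\SW_X(L),
 \qquad
 \SW_X(-L)=(-1)^{(b^++1)/2}\,\SW_X(L).
\end{equation}
We also use the following standard results.
\begin{enumerate}
\item[(S1)] Every basic class is orthogonal to every embedded torus of
square zero. This is a case of the adjunction inequality \cite{KM}.
\item[(S2)] If $\omega$ is a symplectic form on $X$, then $K_\omega$ is
basic. Every basic class $L$ satisfies $L^2=c_1^2(X)$ and
$|L\cdot[\omega]|\leq K_\omega\cdot[\omega]$, with equality only for
$L=\pm K_\omega$ \cite{Taubes1,Taubes2,Taubes3}.
\item[(S3)] If $X$ is symplectic, $E$ is a smoothly embedded sphere of
square $-1$, and $L$ is basic, then $L\cdot E=\pm1$ and
$L+2(L\cdot E)E$ is basic. This follows from the blow-up formula
\cite{FSimmersed} and the equality $L^2=c_1^2(X)$.
\end{enumerate}

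\begin{lem}
\label{lem:sign}
Suppose that $b^+(X)\equiv3\pmod4$ and that a diffeomorphism $f$ sends
some basic class to its negative. Then there is no positive semidefinite
subspace $V\subset H^2(X;\R)$ of dimension $b^+$ on which $f^*=-I$.
\end{lem}

\begin{proof}
Let $L$ be basic with $f^*L=-L$. Since $(b^++1)/2$ is even,
\eqref{eq:signs} gives
\[
 \delta(f^*)\,\SW_X(L)=\SW_X(-L)=\SW_X(L),
\]
so $\delta(f^*)=1$.

Let $V$ be positive semidefinite of dimension $b^+$. If $H$ is a maximal
positive definite subspace, then $H^\perp$ is negative definite and meets
$V$ only in $0$. The orthogonal projection $V\to H$ is therefore an
isomorphism, and it depends continuously on $H$. Thus an orientation of
$V$ determines a homology orientation. This construction commutes with
isometries, so $\delta(A)$ is the sign of $\det(A|_V)$ whenever $A$
preserves $V$. If $f^*=-I$ on $V$, we get
$\delta(f^*)=(-1)^{b^+}=-1$, a contradiction.
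\end{proof}

When only $b^+-1$ tori are available, the last direction of $V$ will be
supplied by the canonical class of the minimal model. The next lemma
records the familiar properties of this class.

\begin{lem}
\label{lem:minimal}
Let $X$ be symplectic, and suppose that it contains $s\geq0$ disjoint
smoothly embedded spheres of square $-1$, where $c_1^2(X)+s>0$. For each
basic class $K$ there is a class $K'$ of positive square which is
orthogonal to all embedded tori of square zero, and such that
$f^*K'=-K'$ for every diffeomorphism $f$ with $f^*K=-K$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of classes $E$ of smoothly embedded spheres
with $E^2=-1$ and $K\cdot E=-1$. By (S3), it has at least $s$ elements.

Let $E,E'\in\mathcal E$ be distinct. The class $K-2E$ is basic, so
$(K-2E)\cdot E'=\pm1$, and hence $E\cdot E'\in\{0,-1\}$. Suppose that
$E\cdot E'=-1$. Then $D=E-E'$ is nonzero and orthogonal to both $E$ and
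$E'$. Applying (S3) alternately to $E$ and $E'$ shows that $K-2jD$ is
basic for all $j\geq0$, which is impossible. The elements of $\mathcal E$
are therefore pairwise orthogonal, and $\mathcal E$ is finite. Put
\[
 K'=K-\sum_{E\in\mathcal E}E.
\]
Then $(K')^2=c_1^2(X)+|\mathcal E|>0$. An embedded torus of square zero
is orthogonal to $K$ and to each $K-2E$ by (S1), hence to $K'$. Finally,
$f^*K=-K$ implies $f^*\mathcal E=-\mathcal E$, and so $f^*K'=-K'$.
\end{proof}

\subsection{Knot surgery and basic polytopes}

Regard the invariant as the Laurent polynomial
\[
 \mathcal{SW}_X=\sum_L\SW_X(L)\,e^L\in\Z[H^2(X;\Z)].
\]
Its Newton polytope $P_X$, the convex hull of the basic classes, will be
called the \emph{basic polytope}. By \eqref{eq:signs} it is preserved by
$-I$ and by all diffeomorphisms.

\begin{lem}
\label{lem:vertex}
If $\dim P_X\geq2$, then $K_\omega$ is a vertex of $P_X$ for every
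symplectic form $\omega$ on $X$.
\end{lem}

\begin{proof}
There is a basic class other than $\pm K_\omega$, so (S2) gives
$K_\omega\cdot[\omega]>0$. By (S2) again, $K_\omega$ is the only basic
class at which the pairing with $[\omega]$ is maximal.
\end{proof}

Let $T\subset X$ be a torus of square zero and let $J\subset S^3$ be a
knot. \emph{Knot surgery} replaces $\nu T$ by
$S^1\times(S^3\setminus\nu J)$, gluing the longitude of $J$ to the
meridian of $T$. We glue the product of $S^1$ with the meridian of $J$
to a chosen parallel copy of $T$, and call the result $X_J$.

\begin{prop}[Fintushel--Stern \cite{FSknots,FSlectures}]
\label{prop:knot}
Suppose that $X\setminus T$ is simply connected. Then $X_J$ is
homeomorphic to $X$. Under the natural isometry of their second homology
groups, which preserves the classes of surfaces in $X\setminus\nu T$,
\[
 \mathcal{SW}_{X_J}=\pm\,\mathcal{SW}_X\cdot\Delta_J(e^{2T}),
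\]
where $\Delta_J$ is the symmetrized Alexander polynomial. If $X$ and $T$
are symplectic and $J$ is fibered, then $X_J$ has a symplectic form
which agrees with that of $X$ outside a neighborhood of $T$.
\end{prop}

The original statement also assumes that $T$ lies in a cusp
neighborhood. The gluing theorem of \cite{Taubes4} makes this
unnecessary; see \cite[Lecture~3]{FSlectures}.

The torus knot $T(2,2g+1)$ is fibered, and the extreme exponents of its
Alexander polynomial are $\pm g$. Newton polytopes add under
multiplication of Laurent polynomials, so for this knot
\begin{equation}
\label{eq:segment}
 P_{X_J}=P_X+[-2gT,2gT].
\end{equation}

The following is a version of the weighted zonotope argument in
\cite[Section~2.3]{BS} in which the zonotope need not have full
dimension. An edge of a lattice polytope has \emph{length} $k$ if its
endpoints differ by $k$ times a primitive vector.

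\begin{lem}
\label{lem:polytope}
Let $\Lambda$ be a lattice and let $P=-P$ be a lattice polytope in
$\Lambda\otimes\R$ whose edges have length at most $\ell\geq0$. Let
$v_1,\ldots,v_r\in\Lambda$, $r\geq2$, be primitive and pairwise
nonproportional. For an integer $m>\ell/4$, set
\[
 Q=\sum_{i=1}^r[-2imv_i,2imv_i].
\]
Let $A$ be an automorphism of $\Lambda$ preserving $P+Q$.
\begin{enumerate}
\item The longest edge of $P+Q$ has length at least $4rm$.
\item $Av_i=\pm v_i$ for each $i$.
\item If the $v_i$ are linearly independent and $Aw=-w$ for some vertex
$w$ of $P+Q$, then $Av_i=-v_i$ for each $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The face of a Minkowski sum on which a linear functional $u$ is maximal
is the sum of the corresponding faces of the summands. The $i$th segment
contributes all of itself if $u(v_i)=0$, and an endpoint otherwise.
Hence an edge of $P+Q$ parallel to $v_i$ has length in
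$[4im,4im+\ell]$, and an edge parallel to no $v_i$ has length in
$[0,\ell]$. An edge parallel to $v_i$ does exist: choose $u$ which
vanishes on $v_i$, but on no other $v_j$ and on no difference of
vertices of $P$ outside $\R v_i$. This proves (1).

These $r+1$ intervals are disjoint because $4m>\ell$. Since $A$ permutes
the edges and preserves their lengths, it preserves each line $\R v_i$.
This proves (2).

It follows that $AQ=Q$, and so $AP+Q=P+Q$. Support functions are
additive and determine convex polytopes, so $AP=P$. A vertex $w$ of
$P+Q$ has a unique expression $w=p+q$ with $p\in P$ and $q\in Q$, and
here $q=\sum_i\pm2imv_i$. If $Aw=-w$, then $Ap+Aq$ and $(-p)+(-q)$ are
two such expressions for the vertex $-w$. Therefore $Aq=-q$. Together
with (2) and linear independence, this proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:a}}

The next statement specifies the knots.

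\begin{thm}
\label{thm:detailed}
Let $Z$ and $T_1,\ldots,T_r$ be as in Theorem~\ref{thm:a}. Let $Z'$ be
the blow-up of $Z$ at $s$ points away from the tori, and let $X_m$ be
obtained from $Z'$ by knot surgery on each $T_i$ with the knot
$T(2,2im+1)$. Then $X_m$ is homeomorphic to $Z'$, and it is irreversible
for all sufficiently large $m$. Infinitely many diffeomorphism types
occur among the $X_m$.
\end{thm}

\begin{proof}
Let $C$ be the exterior of the tori in $Z'$. The fundamental groups of
$T^2\times D^2$ and of $S^1\times(S^3\setminus\nu J)$ are normally
generated by their boundaries. Since $C$ is simply connected, it stays
so when any of its boundary components are filled with such pieces.
Proposition~\ref{prop:knot} therefore applies to each surgery in turn.
Thus $X_m$ is symplectic and homeomorphic to $Z'$, and by
\eqref{eq:segment},
\[
 P_{X_m}=P_{Z'}+\sum_{i=1}^r[-2imT_i,2imT_i].
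\]
In the exact sequence
\[
 H_2(Z')\longrightarrow H_2(Z',C)\cong\Z^r\longrightarrow H_1(C)=0,
\]
the first map records intersection numbers with the $T_i$. These classes
are consequently primitive and linearly independent. Note that $r\geq2$.
Take $m$ so large that $4m$ exceeds the length of every edge of
$P_{Z'}$.

Let $\omega$ be any symplectic form on $X_m$, and suppose that a
diffeomorphism $f$ satisfies $f^*K_\omega=-K_\omega$. By
Lemma~\ref{lem:vertex}, $K_\omega$ is a vertex of $P_{X_m}$. Hence
Lemma~\ref{lem:polytope}(3) gives
\[
 f^*T_i=-T_i\qquad(i=1,\ldots,r).
\]
The $T_i$ are represented in $X_m$ by disjoint tori of square zero,
namely their parallel copies in $\partial C$. They span an isotropic
subspace $V_0$ of dimension $r$.

If $r=b^+$, put $V=V_0$. If $r=b^+-1$, then $X_m$ contains the $s$
exceptional spheres and $c_1^2(X_m)+s=c_1^2(Z)>0$. In this case apply
Lemma~\ref{lem:minimal} to $K_\omega$, and put $V=V_0\oplus\R K'$. In
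both cases $V$ is positive semidefinite of dimension $b^+$, and $f^*=-I$
on $V$. This contradicts Lemma~\ref{lem:sign}, so $X_m$ is irreversible.

The length of the longest edge of the basic polytope is a diffeomorphism
invariant. By Lemma~\ref{lem:polytope}(1), it tends to infinity with
$m$.
\end{proof}

\begin{remark}
The obstruction is unstable. The intersection forms of our examples are
indefinite, so by Wall's theorem \cite{Wall} the isometry $-I$ is
induced by a diffeomorphism of $X_m\#(S^2\times S^2)$.
\end{remark}

\section{Large systems of tori}
\label{sec:geography}

We now construct manifolds to which Theorem~\ref{thm:a} applies.
Symplectic sums and Luttinger surgeries on products of surfaces are
standard tools in the geography problem \cite{Gompf,BK,ABBKP}, and the
homeomorphism types below are known to be symplectic. What we need in
addition is to retain at least $b^+-1$ disjoint tori with simply
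connected complement.

We use \cite[Lemma~1.6]{Gompf} in the following form: disjoint
Lagrangian tori with linearly independent real homology classes become
symplectic after an arbitrarily small perturbation of the form.

\subsection{Tori in elliptic surfaces}

Let $N$ be the exterior of a regular fiber in the rational elliptic
surface $E(1)$. It is simply connected, because $E(1)$ is simply
connected and has a section. The same holds for the exterior of a
regular fiber in any $E(k)$. Recall that $e(E(k))=12k$,
$\sigma(E(k))=-8k$ and $b^+(E(k))=2k-1$, and that $E(k)$ is spin for
even $k$.

\begin{lem}
\label{lem:elliptic}
For $k\geq1$, there are a symplectic form on $E(k)$ and disjoint
symplectic tori $F,F',R_1,\ldots,R_{2k-2}$ of square zero, with $F$ and
$F'$ regular fibers, whose exterior $W$ has the following properties.
\begin{enumerate}
\item Every loop on a fiber near $F$ is nullhomotopic in $W$.
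\item The meridian of $F$ normally generates $\pi_1(W)$.
\end{enumerate}
In particular, the union of the $2k-1$ tori other than $F$ has simply
connected complement.
\end{lem}

\begin{proof}
View $E(k)$ as the symplectic sum of $T^2\times S^2$ with $k$ copies of
$E(1)$. Thus we choose disjoint disks $D_1,\ldots,D_k\subset S^2$ and
replace each $T^2\times D_i$ by a copy $N_i$ of $N$, keeping the product
form elsewhere. Let $x,y\subset T^2$ be the coordinate circles. For
$i<k$, choose disjoint circles $\gamma_i,\gamma_i'$ parallel to
$\partial D_i$ and just outside $D_i$. The $R_j$ are the Lagrangian tori
\[
 x\times\gamma_i,\qquad y\times\gamma_i'\qquad(1\leq i<k).
\]
Choose $F$ and $F'$ over points near $\partial D_k$. A loop on a fiber
near $F$ can be moved into $N_k$ within $W$, which gives (1).

Join $\partial D_i$ to $\partial D_k$ by an arc $\eta$ which crosses
$\gamma_i$ and $\gamma_i'$ once each, and avoids the other circles and
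the points under $F$ and $F'$. Let $y'$ be a disjoint parallel copy of
$y$. The annulus $y'\times\eta$ meets $x\times\gamma_i$ once and misses
the other tori. Its boundary circles are nullhomotopic in $N_i$ and
$N_k$. Hence the meridian of $x\times\gamma_i$ is trivial in $\pi_1(W)$.
Exchanging $x$ and $y$ gives the same conclusion for $y\times\gamma_i'$.
The quotient of $\pi_1(W)$ by the normal closure of the meridian of $F$
is therefore $\pi_1(E(k)\setminus F')=1$, which gives (2).

Capping off these annuli gives classes dual to the $R_j$, so the $R_j$
are linearly independent. A small perturbation of the form makes them
symplectic and keeps $F$ and $F'$ symplectic.
\end{proof}

\subsection{Tori in manifolds with positive \texorpdfstring{$c_1^2$}{c1 squared}}

Let $T$ be a Lagrangian torus with meridian $\mu$, and let $\lambda$ be
the Lagrangian push-off of a primitive curve on $T$. \emph{Luttinger
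surgery along $\lambda$} reglues $\nu T$ so that $\mu+\lambda$ bounds a
disk. It preserves $e$ and $\sigma$, and the symplectic form on the
exterior extends over the result \cite{ADK}. For a product of curves in
a product of surfaces, the Lagrangian framing is the product framing.

\begin{prop}
\label{prop:blocks}
For $n\geq2$ and $k\geq1$, there is a closed simply connected symplectic
$4$--manifold $Z(n,k)$ with
\[
 b^+=2(n+k)-3,\qquad \sigma=-8k,\qquad c_1^2=8(n-1),
\]
containing $b^+-1$ disjoint symplectic tori of square zero whose union
has simply connected complement. It is spin if $k$ is even.
\end{prop}

\begin{proof}
Give $Y=\Sigma_2\times\Sigma_n$ a product symplectic form. Choose
standard systems of simple closed curves $a_1,b_1,a_2,b_2$ on $\Sigma_2$
and $c_1,d_1,\ldots,c_n,d_n$ on $\Sigma_n$. The two curves of each pair
meet once, and there are no other intersections. A prime denotes a
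nearby disjoint parallel copy. Consider the Lagrangian tori in the first
column of the following table.
\[
\begin{array}{l|l|l}
 \text{torus}&\text{dual torus}&\text{operation}\\ \hline
 a_1\times c_1 & b_1\times d_1 & \text{sum with }E(k)\\
 b_1\times c_1' & a_1\times d_1 & \text{surgery along }b_1\\
 b_1\times c_j\ \ (j\geq2) & a_1\times d_j & \text{surgery along }c_j\\
 b_1'\times d_j\ \ (j\geq2) & a_1\times c_j & \text{surgery along }d_j\\
 a_2\times d_1 & b_2\times c_1 & \text{surgery along }d_1\\
 b_2\times d_1' & a_2\times c_1 & \text{surgery along }b_2\\
 a_2\times c_2 & b_2\times d_2 & \text{surgery along }a_2\\
 a_2\times c_j\ \ (j\geq3) & b_2\times d_j & \text{retained}\\
 b_2\times c_j'\ \ (j\geq2) & a_2\times d_j & \text{retained}
\end{array}
\]
Any two of them have disjoint first factors or disjoint second factors,
so they are disjoint. The dual tori are formed from further parallel
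copies of the indicated curves. No two tori in the first column have
both factors parallel. Hence each dual torus meets the torus in its own
row once, and misses all the others in the first column.

Perform the indicated Luttinger surgeries. The duals of $a_1\times c_1$
and of the retained tori survive, so these tori remain linearly
independent. Perturb the form to make them symplectic. After rescaling,
take the symplectic sum \cite{Gompf} with $E(k)$ along $a_1\times c_1$
and the fiber $F$ of Lemma~\ref{lem:elliptic}, matching the product
framings. Call the result $Z=Z(n,k)$. Then
\[
 e(Z)=4(n-1)+12k,\qquad \sigma(Z)=-8k.
\]
The $2n-3$ retained tori, together with $F',R_1,\ldots,R_{2k-2}$, are
$2(n+k)-4$ disjoint symplectic tori of square zero in $Z$. Let $G$ be
the fundamental group of their complement. We claim that $G=1$.

Let $Y^\circ$ be the exterior in $Y$ of all the tori in the first
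column. By van Kampen's theorem, $G$ is generated by the images of
$\pi_1(Y^\circ)$ and $\pi_1(W)$. The curves appearing in the first
column cut each surface into some thin rectangles between parallel
copies and one further component, which is adjacent to every curve. Call
these components $U\subset\Sigma_2$ and $U'\subset\Sigma_n$. For
$y\in U'$, the surface $\Sigma_2\times\{y\}$ misses all the tori. Thus a
homotopy class of curves $\alpha\subset\Sigma_2$ determines a free
homotopy class $[\alpha]=[\alpha\times\{y\}]$ in $Y^\circ$, independent
of $y\in U'$. Define $[\beta]$ for $\beta\subset\Sigma_n$ in the same
way, using $U$. The push-offs of the two factors of a torus in the first
column represent the corresponding classes. So do suitable coordinate
circles on each dual torus.

The meridian of a torus bounds its punctured dual, so it is conjugate to
the commutator of these two coordinate circles. It therefore dies in $G$
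as soon as either factor of the dual does. If the torus was surgered
along $\lambda$, the relation $\mu\lambda=1$ then kills $\lambda$. We
apply this observation repeatedly.
\begin{itemize}
\item By Lemma~\ref{lem:elliptic}(1), $[a_1]$ and $[c_1]$ die in $G$.
\item The duals in the second through sixth rows have a factor $a_1$ or
$c_1$. The meridians in these rows die, and so do $[b_1]$, $[d_1]$,
$[b_2]$, and $[c_j],[d_j]$ for $j\geq2$.
\item The duals in the remaining rows have a factor $d_j$ with
$j\geq1$. Their meridians die too, and the seventh row kills $[a_2]$.
\end{itemize}
Since all the meridians die, the map $\pi_1(Y^\circ)\to G$ factors
through $\pi_1(Y)$. It kills a normal generating set of $\pi_1(Y)$, so
it is trivial. In particular the meridian of $F$ dies, and
Lemma~\ref{lem:elliptic}(2) shows that $\pi_1(W)\to G$ is trivial as
well. Hence $G=1$. It follows that $Z$ is simply connected, and the
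values of $b^+$ and $c_1^2$ follow from those of $e$ and $\sigma$.

Finally, suppose that $k$ is even, and choose spin structures on $E(k)$
and $Y$. For a surgery along $\lambda$, the obstruction to extending the
spin structure over the reglued $T^2\times D^2$ lies in $\Z/2$. Twisting
the structure on $Y$ by $h\in H^1(Y;\Z/2)$ changes this obstruction by
$h(\lambda)$. On the $3$--torus along which the sum is taken, the two
spin structures differ by a class which vanishes on the meridian, since
both extend over a normal disk. Twisting changes the values of this
class on $a_1$ and $c_1$ by $h(a_1)$ and $h(c_1)$. The surgery curves
together with $a_1$ and $c_1$ form a basis of $H_1(Y;\Z/2)$. A single
choice of $h$ therefore removes all the obstructions, and $Z$ is spin.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:b}}

Let $M$ satisfy the hypotheses, and put $h=(b^+(M)+1)/2$, an even
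positive integer. By Freedman's theorem \cite{Freedman} and the
classification of indefinite unimodular forms, a closed simply connected
smooth $4$--manifold is homeomorphic to $M$ if its intersection form has
the same $b^+$, signature and parity.

Suppose first that $M$ is not spin. The manifold $Z(h,1)$ has
$b^+=2h-1$, $\sigma=-8$ and $c_1^2>0$, and it is not spin by Rokhlin's
theorem. Thus $M$ is homeomorphic to $Z(h,1)\#s\CPb$ with
$s=-\sigma(M)-8$, and Theorem~\ref{thm:a} applies.

Now suppose that $M$ is spin. Then $\sigma(M)=-8k$ with $k\geq2$ even.
Since $M$ is a minimal symplectic manifold with $b^+>1$, a theorem of
Taubes \cite{Taubes3} gives
\[
 0\leq c_1^2(M)=8(h-k).
\]
If $h=k$, then $M$ is homeomorphic to $E(k)$, and
Lemma~\ref{lem:elliptic} provides $b^+$ suitable tori. If $h>k$, then
$M$ is homeomorphic to $Z(h-k+1,k)$, which has $c_1^2>0$ and contains
$b^+-1$ suitable tori. In either case Theorem~\ref{thm:a} applies with
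$s=0$. \qed

\section{A homotopy \texorpdfstring{$K3$}{K3} surface with rigid basic classes}
\label{sec:k3}

With independent tori, the polytope allows each $T_i$ to change sign
separately. We now use four tori subject to one linear relation, which
ties the signs together. Their union no longer has simply connected
complement, so the surgeries require a separate check.

Write
\[
 E(2)=N\cup\bigl(T^3\times[0,4]\bigr)\cup N,
\]
with coordinates $(x,y,\theta,t)$ on the middle piece. As this is a
symplectic sum of two copies of $E(1)$, we may take the form there to be
$dx\wedge dy+\varepsilon\,dt\wedge d\theta$ for some $\varepsilon>0$.
Define tori $T_i\subset T^3\times\{i-\frac12\}$ by the equations
\[
 T_1\colon\theta=0,\qquad T_2\colon\theta=x,\qquad
 T_3\colon\theta=y,\qquad T_4\colon\theta=x+y.
\]
They are disjoint and symplectic, and translations trivialize their
normal bundles. We use these trivializations for knot surgery.

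Every loop in $T^3$ bounds on both sides, so
$H_2(T^3)\to H_2(E(2))$ is split injective. In $T^3$, the torus
$\theta=px+qy$ is dual to $d\theta-p\,dx-q\,dy$. It follows that the
$T_i$ are primitive and pairwise nonproportional, and that they span an
isotropic subspace $V$ of dimension $3=b^+$. Up to scale, the only
linear relation among them is
\begin{equation}
\label{eq:relation}
 T_1-T_2-T_3+T_4=0.
\end{equation}

\begin{lem}
\label{lem:k3}
Let $1\leq i\leq4$. After arbitrary knot surgeries on
$T_1,\ldots,T_{i-1}$, the complement of $T_i$ is simply connected.
\end{lem}

\begin{proof}
Let $A_j$ be the result of the knot surgeries on $T_1,\ldots,T_j$ in
$N\cup(T^3\times[0,j])$. We first show by induction that $A_j$ is simply
connected. This holds for $A_0=N$.

In suitable linear coordinates, the exterior of $T_j$ in
$T^3\times[j-1,j]$ is $T^2\times S$, where $S$ is a pair of pants. The
boundary circles of $S$ are a circle at level $j-1$, a circle at level
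$j$, and the meridian of $T_j$. Attaching $A_{j-1}$ kills $\pi_1(T^2)$
and the first of these circles. The factor $T^2$ is glued to the product
of $S^1$ with the meridian of the knot, so the whole fundamental group
of the inserted piece dies. In particular the longitude of the knot
dies, and this is the meridian of $T_j$. Two boundary circles normally
generate $\pi_1(S)$, so $\pi_1(A_j)=1$.

The exterior of $T_i$ in the statement is obtained from $T^2\times S$ by
attaching $A_{i-1}$ at level $i-1$ and a copy of $N$ at level $i$. These
pieces are simply connected, and they kill $\pi_1(T^2)$ and two boundary
circles of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
For $m\geq1$, let $X_m$ be obtained from $E(2)$ by knot surgery on each
$T_i$ with the knot $T(2,2im+1)$. By Lemma~\ref{lem:k3} and
Proposition~\ref{prop:knot}, $X_m$ is symplectic and homeomorphic to
$E(2)$. Since $\mathcal{SW}_{E(2)}=\pm1$,
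\[
 P_{X_m}=\sum_{i=1}^4[-2imT_i,2imT_i].
\]
Thus the basic classes span $V$. The longest edge has length $16m$, so
the $X_m$ are pairwise nondiffeomorphic.

Let $f$ be a diffeomorphism of $X_m$; it necessarily preserves
orientation, since $\sigma\neq0$. Lemma~\ref{lem:polytope}(2), with
$P=\{0\}$ and $\ell=0$, gives $f^*T_i=\epsilon_iT_i$ with
$\epsilon_i=\pm1$. Applying $f^*$ to \eqref{eq:relation} produces a
multiple of that relation, so the four signs agree. Hence $f^*=\pm I$ on
$V$. If $f^*=-I$ on $V$, then $f$ sends every basic class to its
negative, contradicting Lemma~\ref{lem:sign}. Therefore $f$ fixes every
basic class.

By Lemma~\ref{lem:vertex}, the canonical class of any symplectic form on
$X_m$ is a vertex of $P_{X_m}$, and so is nonzero. It is fixed by every
diffeomorphism, so $X_m$ is irreversible.
\end{proof}

\begin{example}
The manifold $X_1$ uses the knots $T(2,3)$, $T(2,5)$, $T(2,7)$ and
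$T(2,9)$. Its basic polytope is a zonotope with edges of lengths $4$,
$8$, $12$ and $16$. The Laurent polynomial $\mathcal{SW}_{X_1}$,
including the signs of its coefficients, is invariant under
$L\mapsto-L$. It is this invariance that rules out a diffeomorphism
acting as $-I$ on $V$: such a map would have to send
$\mathcal{SW}_{X_1}$ to its negative.
\end{example}

\section{Final comments}
\label{sec:questions}

Three questions lie beyond the argument given here.

\begin{question}
Is there a simply connected irreversible $4$--manifold with
$b^+\equiv1\pmod4$?
\end{question}

In this congruence class $\delta(-I)=-1=(-1)^{(b^++1)/2}$, so $-I$ is
compatible with both identities in \eqref{eq:signs}. An example would
have to be detected by something other than the Seiberg--Witten
function.

\begin{question}
Does every simply connected complex projective surface admit a
diffeomorphism reversing its canonical class?
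\end{question}

A minimal surface of general type with $b^+>1$ has only the basic
classes $\pm K$. Its basic polytope is a segment, which is too small to
determine the action on homology orientations.

\begin{question}
Is there a closed simply connected smooth $4$--manifold with $b_2>0$ on
which every diffeomorphism acts trivially on homology?
\end{question}

Theorem~\ref{thm:c} achieves this on a maximal isotropic subspace.
Passing to the whole of the second homology would require control of the
isometries which fix that subspace pointwise.

\end{document}
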